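\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}
\title{Power-law statistics of flights in a rapidly modulated meandering jet flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zonal flights of passive particles are studied analytically in the kinematic model of a meandering jet with a periodically modulated amplitude, where power-law tails have been reported numerically. Durations and lengths of flights in a given direction are proved to have the same tail exponent. For a uniformly distributed tracer, a small modulation, and a high frequency $\omega$, the long flights are shown to be governed by a KAM curve that touches the set of turning points. For most $\omega$ the number of flights longer than $t$ is bounded above and below by multiples of $t^{-3}$, up to times exponentially large in $\omega$. On a set of frequencies of Hausdorff dimension one this law holds for all large times, and for infinitely many of them it carries a log-periodic modulation. For all $\omega$ outside a set of finite measure the tail is ultimately heavier, at least $t^{-2}(\ln t)^{-1-\delta}$, and flights have infinite variance. The flights responsible for these laws lie outside the main stochastic layer.
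\end{abstract}
\maketitle

\section{Introduction}
{\bf A particle carried by a meandering jet moves east or west for a while and then turns back. Simulations show that the durations of these flights follow power laws, whose exponents are obtained by fitting. When the meander pulsates rapidly, power laws can be derived from the advection equations. They come from an invariant curve that just touches the region where particles turn, and the arithmetic of its rotation number decides the exponent.}

\centerline{\rule{0.4\textwidth}{1pt}}

The aim of this paper is to prove power laws for flights in a standard kinematic model of the Gulf Stream \cite{BS}. A passive particle in a plane incompressible flow obeys
\begin{equation}
\dot x=u=-\partial_y\Psi,\qquad \dot y=v=\partial_x\Psi ,
\label{adv}
\end{equation}
and a flight is a maximal time interval on which its zonal velocity $u$ does not vanish.

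Prants, Budyansky, Uleysky, and Zaslavsky \cite{PBUZ} computed the probability distribution functions (PDFs) of durations $T_f$ and lengths $x_f$ of flights along chaotic trajectories in this model. They found tails $T_f^{-\gamma}$ with $\gamma\approx2.45$ for eastward flights and $|x_f|^{-\nu}$ with $\nu\approx3.1$ for westward ones, together with oscillations periodic in $\ln T_f$. The long flights were later attributed, again numerically, to traps near ballistic islands \cite{UBP}. Algebraic tails in a mixed phase space have been studied mostly by simulation and through Markov models \cite{KCM}, which suggest a universal exponent \cite{CK}. Proofs are available for systems of a special structure, such as integrable shears \cite{Hu}, maps constructed with neutral points \cite{PSS}, and mushroom billiards \cite{Bun}.

The closest earlier work concerns the mushrooms. For almost every stem width, families of marginally unstable periodic orbits in the cap give a survival probability of order $1/t$ \cite{AMK,DG}. Dettmann \cite{D} treated the case where these families are absent and the boundary rotation number has bounded partial quotients. He proved a survival probability of order $t^{-2}$, log-periodic for quadratic irrationals. The corresponding tails of return times are $t^{-2}$ and $t^{-3}$. We take the arithmetic mechanism from these papers. Their proofs use the exact integrability of the cap, which is not available in the jet, where resonant curves cannot be assumed to survive.

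Three things are shown here. A KAM curve touching the turning set exists for most frequencies and controls all long flights. The $t^{-3}$ law withstands the loss of integrability. Finally, suitable resonances of order $q$ near this curve imitate marginal families for a time $e^{cq}$, which is just long enough to make the variance diverge.

The streamfunction, the modulation, and the definition of a flight are those of Ref.~\cite{PBUZ}. The setting differs in two respects: the frequency is high, and we count the flights of all fluid particles instead of following selected chaotic trajectories. In Sec.~\ref{Model} we describe the model, compare durations with lengths, and state the main result. The invariant curve is constructed in Sec.~\ref{Topology}. The tails are derived in Sec.~\ref{Transport}.

\section{\label{Model}Model streamfunction, turning points, and flights}

In the frame moving with the meander the streamfunction is
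\begin{equation}
\Psi=-\tanh\Theta+Cy,\qquad \Theta=\frac{y-A\cos x}{d},\qquad d=L\sqrt{1+A^2\sin^2x},
\label{psi}
\end{equation}
with $A=A_0+\varepsilon\cos\phi$ and $\phi=\omega t$. We write $T=2\pi/\omega$ and take $x$ modulo $2\pi$. The velocities are
\begin{equation}
u=\frac{1}{d\cosh^2\Theta}-C,\qquad
v=-\frac{L^2A\sin x\,(1+A^2-Ay\cos x)}{d^3\cosh^2\Theta}.
\label{vel}
\end{equation}
The mirror map $(x,y)\mapsto(x+\pi,-y)$ takes trajectories to trajectories, preserves $u$, and changes the sign of $\Psi$.

Put $\Theta_0=\operatorname{Arcosh}(LC)^{-1/2}$. We assume that
\begin{equation}
LC\sqrt{1+A_0^2}<1,\qquad A_0L\Theta_0<1,\qquad C(A_0+L\Theta_0)<\tanh\Theta_0 .
\label{regime}
\end{equation}
The steady flow then has an eastward jet, two chains of circulations, and westward peripheral currents. The values $A_0=0.785$, $L=0.628$, $C=0.1168$ of Ref.~\cite{PBUZ} satisfy (\ref{regime}).

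Let $0<\varepsilon<A_0$ and $LC\sqrt{1+(A_0+\varepsilon)^2}<1$. The zonal velocity vanishes on the curve \cite{PBUZ,UBP}
\begin{equation}
y=Y(x,A)=A\cos x+d\operatorname{Arcosh}(Cd)^{-1/2}
\label{turn}
\end{equation}
and on its mirror image. It is positive between them and negative outside. For fixed $x$, the function $Y(x,A)$ is not constant on any interval of $A$. This is clear if $\sin x=0$. Otherwise $Y$ is analytic in $A$ up to the point $Cd=1$, where its derivative is unbounded.

We first compare durations with lengths. There is $\ell_0>0$ such that a particle moves zonally by at least $\ell_0$ in any time interval of length $T$ on which $u\ne0$. Suppose not, and take a sequence of such intervals with displacements tending to zero. The latitudes stay bounded, because $v$ is bounded and $u\to-C$ as $|y|\to\infty$. A limit trajectory therefore has $x\equiv x_0$ and $u\equiv0$ during a full period. Up to the mirror map, $y=Y(x_0,A(t))$, so that
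\[
\dot A\,\partial_AY(x_0,A)=v\bigl(x_0,Y(x_0,A),A\bigr).
\]
Each interior value of $A$ is passed with both signs of $\dot A$, while the right-hand side depends on $A$ only. Hence $\partial_AY\equiv0$, a contradiction. Every flight thus satisfies
\begin{equation}
\ell_0\lfloor T_f/T\rfloor\le|x_f|\le T_f\sup|u| .
\label{compare}
\end{equation}
In a given direction, the cumulative tails of durations and lengths bound one another after a constant rescaling of the argument. Consequently $\gamma=\nu$ whenever either exponent exists. This holds for any ensemble, including chaotic trajectories at the values $\varepsilon=0.0785$, $\omega=0.2536$ of Ref.~\cite{PBUZ}.

Now fill the cylinder with tracer of unit density. Let $\sigma=+1$ denote the eastward direction and $\sigma=-1$ the westward one. Let $F(t)$ be the mean number of flights in the direction $\sigma$, begun per unit time, that last longer than $t$. The total rate $F(0)$ is finite, since it is at most the flux through the compact surface $u=0$ in the space $(x,y,\phi)$. The ratio $F(t)/F(0)$ is the probability that a flight exceeds $t$, and a PDF with exponent $\gamma$ corresponds to $F\sim t^{1-\gamma}$.

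\medskip\noindent{\bf Theorem.} {\it Assume (\ref{regime}), let $\varepsilon>0$ be sufficiently small, and fix $\sigma$. There are positive constants $c$, $K$, $t_1$ with the following properties.
\begin{enumerate}
\item Let $0<\delta<1$ and let $\Lambda$ be large. For all $\omega\in[\Lambda,2\Lambda]$ outside a set of measure $\delta\Lambda$,
\begin{equation}
c\,\omega^{-5}\,t^{-3}\le F(t)\le K\omega\,t^{-3}
\label{cubic}
\end{equation}
whenever $t_1\le t\le e^{c\delta\omega}$.
\item For large $\Lambda$, the bounds (\ref{cubic}) hold for all $t\ge t_1$ on a subset of $[\Lambda,2\Lambda]$ of Hausdorff dimension at least $1-K/\Lambda$. For infinitely many of these frequencies there are $\lambda>1$ and a positive step function $S$, with $S(\lambda t)=\lambda^{-3}S(t)$, such that
\begin{equation}
\lim_{j\to\infty}\lambda^{3j}F(\lambda^jt)=S(t)
\label{logper}
\end{equation}
for all but countably many $t>0$.
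\item There is a set of frequencies whose measure in $[\Lambda,2\Lambda]$ decays faster than any power of $\Lambda$, such that for every $\omega$ outside it and every $\delta>0$
\begin{equation}
F(t)\ge\frac{1}{t^{2}(\ln t)^{1+\delta}}\quad\text{for all large }t,
\qquad \int_0^\infty tF(t)\,dt=\infty .
\label{heavy}
\end{equation}
\end{enumerate}}

By (\ref{compare}), case 2 gives $\gamma=\nu=4$, and in case 3 both durations and lengths have infinite variance. Below, $\varepsilon$ is fixed once it has been taken small. The constants $c$, $K$ and those in $O(\cdot)$ may change from line to line. They are independent of $\Lambda$ and $\omega\in[\Lambda,2\Lambda]$ unless we say otherwise.

\section{\label{Topology}Topology of the phase space}

We begin with the flow averaged over $\phi$. Its streamfunction $\bar\Psi$ is even in $x$ and differs from the steady one by $O(\varepsilon^2)$. Its zonal velocity is denoted by $\bar u$. Put $Y_-(x)=\max_AY(x,A)$ and $Y_+(x)=\min_AY(x,A)$, and consider the regions
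\[
U_-=\{y\ge Y_-(x)\},\qquad U_+=\{-Y_+(x+\pi)\le y\le Y_+(x)\}.
\]
On $U_\sigma$ we have $\sigma u\ge0$ at every phase. Since $Y$ is not constant in $A$, we also have $\sigma\bar u\ge c$ there.

Let $g_\sigma(x)=\bar\Psi(x,Y_\sigma(x))$. At $\varepsilon=0$ the derivative of this function is $v$, evaluated on the curve (\ref{turn}). On that curve $0<\Theta\le\Theta_0$, and
\[
1+A_0^2-A_0y\cos x=\frac dL\Bigl(\frac dL-A_0L\Theta\cos x\Bigr)>0
\]
by (\ref{regime}). So at $\varepsilon=0$ the function has a unique and nondegenerate maximum at $x=0$, the saddle. The last inequality in (\ref{regime}) says that this maximum is negative.

Near $x=0$ we have $\partial_AY>0$, and therefore $Y_\sigma(x)=Y(x,A_0-\sigma\varepsilon)$. Thus the even function $g_\sigma$ converges as $\varepsilon\to0$, uniformly on the circle and in $C^2$ near $x=0$. For small $\varepsilon$ it still has a unique nondegenerate maximum at $x=0$, with value $h_\sigma<0$. If $h_s$ is the value of $\bar\Psi$ at its northern saddle, then
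\begin{equation}
h_\sigma-h_s=\tfrac12\varepsilon^2\,\partial_y^2\Psi+O(\varepsilon^3)>0,
\label{gap}
\end{equation}
where the derivative is taken at the steady saddle.

The function $\bar\Psi$ is strictly monotone on each vertical segment of $U_\sigma$. Hence the level $\bar\Psi=h_\sigma$ in $U_\sigma$ is a graph $\Gamma_\sigma$ over the $x$-circle. It meets the boundary of $U_\sigma$ only at $z_\sigma=(0,Y_\sigma(0))$, with a quadratic tangency.

Near either branch of the separatrix, the period of the averaged motion has the standard form $-b_1(h)\ln(h-h_s)+b_2(h)$. Here $b_1>0$ and $b_2$ are analytic, uniformly in $\varepsilon$. By (\ref{gap}), the derivative of the period at $h_\sigma$ is nonzero for small $\varepsilon$. This is the twist condition on $\Gamma_\sigma$. We denote the frequency on $\Gamma_\sigma$ by $\Omega_\sigma$.

Next we locate the long flights.

\medskip\noindent{\it There is $t_0$, independent of $\omega$, such that every flight in the direction $\sigma$ longer than $t_0$ starts within $O(1/\omega)$ of $\Gamma_\sigma$ or of its mirror image.}\medskip

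Indeed, during one period $A$ takes all its values and the particle moves by $O(1/\omega)$. So, up to the mirror map, a flight longer than $T$ stays within $O(1/\omega)$ of $U_\sigma$. It starts where $u=0$, and hence, again up to the mirror map, within $O(1/\omega)$ of the curve $y=Y_\sigma(x)$. At its start, therefore, $\bar\Psi\le h_\sigma+O(1/\omega)$.

On bounded time intervals the particle follows the averaged flow with error $O(1/\omega)$ \cite{AKN}. Since $\sigma\bar u\ge c$ near $U_\sigma$, it crosses the line $x=0$ within a fixed time $t_0$. On the part of that line lying in $U_\sigma$ we have $\bar\Psi\ge h_\sigma$. Thus $\bar\Psi=h_\sigma+O(1/\omega)$ at the start. The claim follows because $|\partial_y\bar\Psi|=|\bar u|\ge c$ near $U_\sigma$.

We now pass to the Poincar\'e map $f$ over one period. The section is chosen so that $A=A_0-\sigma\varepsilon$ in the middle of the period. Let $M(z)$ be the maximum of $-\sigma u$ along the trajectory of $z$ during that period, and call $\mathcal H=\{M\ge0\}$ the turning set. Define
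\begin{equation}
R(n)=\operatorname{area}\{z\in\mathcal H:\ f^k(z)\notin\mathcal H\ \text{for }1\le k\le n\}.
\label{R}
\end{equation}
This counts the flights that start in a given period and contain the next $n$ full periods. Hence
\begin{equation}
F\bigl((n+1)T\bigr)\le R(n)/T\le F(nT).
\label{sandwich}
\end{equation}

As $\omega\to\infty$, the function $M$ tends to $M_0=\max_A(-\sigma u)$ with error $O(1/\omega)$. Near $z_\sigma$, the maximum over the phase is unique and nondegenerate, because $\partial_Au>0$ there. By the implicit function theorem, $M$ is analytic near $z_\sigma$ in $z$ and $1/\omega$, including $1/\omega=0$. On $\Gamma_\sigma$ the function $M_0$ is negative, except for a nondegenerate maximum equal to zero at $z_\sigma$. Its transverse derivative at $z_\sigma$ does not vanish.

To find an invariant curve with the same properties, fix an integer $N\ge3$. Perform $6N$ steps of averaging \cite{AKN} in a fixed neighborhood of $\Gamma_\sigma$, and introduce action-angle variables for the autonomous part. The Hamiltonian becomes
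\begin{equation}
H_0(I;\omega)+O(\Lambda^{-6N}),\qquad H_0'\ge c,\quad |H_0''|\ge c ,
\label{averaged}
\end{equation}
on a fixed complex domain, with angle $\vartheta$. Both $H_0$ and the change of variables are analytic in $1/\omega$, and at $1/\omega=0$ they reduce to those of the averaged flow. We let $I$ increase towards $\mathcal H$. Define $I_0(\Omega,\omega)$ by $H_0'(I_0)=\Omega$, for $\Omega$ in a small fixed interval around $\Omega_\sigma$.

We use the KAM theorem with frequencies as parameters (Theorem A of Ref.~\cite{Po}), in the following form. Let a Hamiltonian with two degrees of freedom differ from the linear one with frequency vector $\xi$ by at most $\epsilon$. Assume it is analytic for actions of modulus less than $r$, and on fixed complex neighborhoods of the angles and of the frequency domain. If $\epsilon/(\mu r)$ is small enough, then each $\xi$ with $|k\cdot\xi|\ge\mu|k|^{-2}$ for all integer $k\ne0$ is the frequency of an analytic invariant torus, at a slightly shifted value of the parameter. The shift and the deformation of the torus are $O(\epsilon/\mu r)$, and their Lipschitz constants in $\xi$ are $O(\epsilon/\mu^2r)$.

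We treat $\phi$ as a second angle, put $\xi=(\Omega,\omega)$, and expand (\ref{averaged}) about $I_0$. We take $r=\Lambda^{-3N}$, $\epsilon=O(\Lambda^{-6N})$, and $\mu=c\Lambda^{-N}$. The parameter $\omega$ is not shifted, since $\dot\phi=\omega$ exactly. The Diophantine condition holds if $a=\omega/\Omega$ belongs to
\begin{equation}
\mathcal D=\{a:\ \|qa\|\ge\Lambda^{-N}q^{-2}\ \text{for all integers }q\ge1\},
\label{D}
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. For such $\xi$ we obtain an invariant curve of $f$,
\begin{equation}
(\vartheta,I)=\bigl(K_1(\theta),K_2(\theta)\bigr)=\bigl(\theta,I_0(\Omega,\omega)\bigr)+O(\Lambda^{-N}),
\label{curve}
\end{equation}
on which $f$ acts as $\theta\mapsto\theta+2\pi\Omega/\omega$. The correction in (\ref{curve}) is analytic in a fixed strip and has Lipschitz constant $O(\Lambda^{-N})$ in $\xi$.

For each real $\theta$, extend this correction to all $\xi$, keeping its bound and Lipschitz constant. Let $m(\Omega,\omega)$ be the supremum of $M$ over the resulting points (\ref{curve}). Only points near $z_\sigma$ contribute to it. At each such point, $M$ is monotone in $\Omega$ with slope of one sign bounded away from zero, and has Lipschitz constant $O(\Lambda^{-2})$ in $\omega$. The supremum $m$ inherits both properties, and $m(\Omega_\sigma,\omega)=O(1/\Lambda)$.

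The equation $m=0$ therefore has a unique solution $\Omega_*(\omega)=\Omega_\sigma+O(1/\Lambda)$, with Lipschitz constant $O(\Lambda^{-2})$. It follows that
\begin{equation}
a(\omega)=\omega/\Omega_*(\omega)
\label{a}
\end{equation}
has difference quotients $\Omega_\sigma^{-1}+O(1/\Lambda)$, so it is bi-Lipschitz. Whenever $a(\omega)\in\mathcal D$, the curve (\ref{curve}) with $\Omega=\Omega_*$ is invariant and touches $\mathcal H$. Its rotation number is $\alpha=1/a(\omega)$. The excluded frequencies have measure $O(\Lambda^{1-N})$. We assume $a(\omega)\in\mathcal D$ from now on.

The same theorem gives an invariant curve north of $\Gamma_-$. Together with its mirror image it encloses a finite area containing all turning points. By Poincar\'e recurrence, almost every flight that begins also ends. Moreover, $\int_0^\infty F\,dt$ is at most this area, so the mean duration is finite.

It remains to describe $f$ near the touching curve. Introduce canonical coordinates by $\vartheta=K_1(\theta)$ and $I=K_2(\theta)+J/K_1'(\theta)$, and shift $\theta$ so that the point of contact is the origin. In a strip $|J|\le c$ the turning set is
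\begin{equation}
\mathcal H=\{J\ge b(\theta)\},\qquad b(\theta)=\kappa\theta^2+O(\theta^3),\qquad c\theta^2\le b(\theta)\le K\theta^2,
\label{hole}
\end{equation}
where $b$ is defined on a fixed neighborhood of $\theta=0$, and $\mathcal H$ has no other points in the strip.

In these coordinates $f$ differs from $(\theta,J)\mapsto(\theta+TH_0'(I_0+J),J)$ by an analytic term $O(\Lambda^{-N})$, which vanishes on $J=0$. Denote the image by $(\theta_1,J_1)$. Area preservation gives $\partial J_1/\partial J=1$ on $J=0$. Cauchy's estimates then yield
\begin{equation}
\theta_1=\theta+2\pi\alpha+O(|J|/\Lambda),\qquad J_1=J+O(\Lambda^{-N}J^2).
\label{map}
\end{equation}
The mean $\tau$ of $\partial\theta_1/\partial J$ over $J=0$ equals $TH_0''(I_0)+O(\Lambda^{-N})$, so $\tau\ne0$. For $nT>t_0$, the set in (\ref{R}) consists of a part with $0\le J\le K/\Lambda$ and its mirror image.

\section{\label{Transport}Statistics of flights}

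Let $a_j$ be the partial quotients of $\alpha=[0;a_1,a_2,\dots]$ and $p_j/q_j$ its convergents. We use the standard facts of Ref.~\cite{Kh}. The first quotient $a_1=q_1=\lfloor a\rfloor$ is of order $\Lambda$.

\emph{The cubic law.} Take $N=3$ and suppose that
\begin{equation}
a_j\le c_0\Lambda\quad\text{for }2\le j\le j_0,
\label{bounded}
\end{equation}
where $c_0$ is a small constant and $j_0=\infty$ is allowed. We claim that
\begin{equation}
c\,\Lambda^{-3}n^{-3}\le R(n)\le K\Lambda^3n^{-3}\qquad\text{for }t_0/T<n<q_{j_0}.
\label{Rcubic}
\end{equation}
Choose $i$ with $q_i\le n<q_{i+1}$. Then $q_{i+1}\le K\Lambda q_i$.

For the lower bound, note that $\|k\alpha\|\ge1/(2q_{i+1})\ge c/(\Lambda n)$ for $1\le k\le n$. Take a point of $\mathcal H$ with $J\le\eta(\Lambda n)^{-2}$. By (\ref{map}), during $n$ steps its action changes by less than a factor of two, and its angle deviates from the rigid rotation by $O(\eta/\Lambda n)$. At these levels $\mathcal H$ has angular width $O(\sqrt\eta/\Lambda n)$. For a small fixed $\eta$ the point cannot return within $n$ steps. Such points fill an area at least $c(\Lambda n)^{-3}$.

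For the upper bound, take a point with $0<J\le K/\Lambda$. Put $\ell=c\sqrt J$, with $c$ so small that the rectangle of angles $|\theta|\le\ell$ and actions in $[J/2,2J]$ lies in $\mathcal H$. Suppose that $q_i\ge20/\ell$, and let $q_j$, $1\le j\le i$, be the first denominator with this property.

The points $2\pi k\alpha$, $1\le k\le q_j$, come within $3\pi/q_j<\ell/2$ of every point of the circle. Since $q_j\le K\Lambda/\ell$, the action stays in $[J/2,2J]$ during these steps by (\ref{map}). The angle deviates from the rigid rotation by $O(q_jJ/\Lambda)$, which we estimate in two cases.
\begin{itemize}
\item If $j\ge2$, then $q_j\le(a_j+1)q_{j-1}\le40c_0\Lambda/\ell$, and the deviation is $O(c_0\ell)$.
\item If $j=1$, then $q_j=O(\Lambda)$, and the deviation is $O(\ell^2)$.
\end{itemize}
For small $c_0$ and large $\Lambda$ it is below $\ell/2$ in both cases. The orbit thus enters $\mathcal H$ within $q_j\le n$ steps. A point counted in $R(n)$ must therefore have $\ell<20/q_i$, which means $J=O(\Lambda^2/n^2)$. By (\ref{hole}), the part of $\mathcal H$ below this level has area $O(\Lambda^3/n^3)$. This proves (\ref{Rcubic}).

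Combining (\ref{Rcubic}) with (\ref{sandwich}) gives (\ref{cubic}) for $t_0+1\le t\le cq_{j_0}/\Lambda$. Since $q_{j_0}\ge2^{(j_0-2)/2}q_1$, this range reaches $c\,2^{j_0/2}$.

In each unit interval of $a$, a given partial quotient exceeds $B$ on a set of measure $O(1/B)$. So (\ref{bounded}) fails on a fraction $O(j_0/\Lambda)$ of the frequencies. Taking $j_0$ to be a small multiple of $\delta\Lambda$ proves statement 1.

If $j_0=\infty$, then $a\in\mathcal D$ automatically. By Jarn\'{\i}k's theorem \cite{J}, the numbers with all partial quotients at most $B$ form a set of Hausdorff dimension $1-O(1/B)$. The bi-Lipschitz map (\ref{a}) preserves dimension. This proves the first part of statement 2.

\emph{Log-periodic oscillations.} From here on $\omega$ is fixed, and constants may depend on it. Applying the change of coordinates used for (\ref{map}) at every phase $\phi$ brings the Hamiltonian to the form $\Omega_*J+O(J^2)$. Because $\alpha$ is Diophantine, three steps of Birkhoff normalization \cite{AKN} give
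\begin{equation}
H=H_1(J)+O(J^5),\qquad TH_1'(J)=2\pi\alpha+\tau J+O(J^2),
\label{birk}
\end{equation}
on a complex strip of some width $s_0>0$ in $\theta$ and $\phi$. These steps change $\theta$ by $O(J)$ and $J$ by $O(J^2)$, so (\ref{hole}) holds with the same $\kappa$.

Infinitely many admissible $\alpha$ satisfying (\ref{bounded}) with $j_0=\infty$ are quadratic irrationals. Take one of them. We describe the returns by a lattice, as is done for integrable flows in Ref.~\cite{DMS}. Let $\mathcal M=\mathbb Z+\alpha\mathbb Z$, and denote algebraic conjugation by a star. There is a unit $\lambda>1$ with $\lambda\lambda^*=1$ and $\lambda\mathcal M=\mathcal M$. For integers $k$ and $l$ put $\zeta=\lambda^j(k\alpha-l)\in\mathcal M$. Then
\[
k\lambda^{-j}=s(\zeta)-\frac{\lambda^{-2j}\zeta}{\alpha^*-\alpha},\qquad s(\zeta)=\frac{\zeta^*}{\alpha^*-\alpha}.
\]
The points $(s(\zeta),\zeta)$ form a plane lattice, and $s(\zeta)\ne0$ for $\zeta\ne0$.

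Rescale by $\theta=\lambda^{-j}X$ and $J=\lambda^{-2j}Z$. By (\ref{birk}), for $k=O(\lambda^j)$ and bounded $X$, $Z$, $\zeta$, the $k$th iterate has rescaled coordinates
\[
\bigl(X+2\pi\zeta+\tau s(\zeta)Z,\ Z\bigr)+o(1).
\]
Let $n_j\lambda^{-j}\to s>0$, where $s$ is not one of the countably many values $s(\zeta)$. The proof of (\ref{Rcubic}) confines the rescaled sets (\ref{R}) to a bounded box, locally uniformly in $s$. Only finitely many $\zeta$ can produce a return to that box. Dominated convergence gives
\begin{equation}
\lambda^{3j}R(n_j)\to2\operatorname{area}\bigl\{(X,Z):\ \kappa X^2\le Z<\kappa\bigl(X+2\pi\zeta+\tau s(\zeta)Z\bigr)^2\ \text{whenever }0<s(\zeta)<s\bigr\},
\label{limit}
\end{equation}
where the factor 2 accounts for the mirror image.

The limit is a step function of $s$, because locally only finitely many $\zeta$ matter. It is positive by (\ref{Rcubic}). Shifting $j$ by one shows that it is multiplied by $\lambda^{-3}$ when $s$ is multiplied by $\lambda$. With (\ref{sandwich}) this proves (\ref{logper}) and completes statement 2. In particular, $t^3S(t)$ is a nonconstant periodic function of $\ln t$.

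\emph{Resonances and infinite variance.} Now let $N\ge3$ be arbitrary and drop (\ref{bounded}). Call a convergent $p/q$ of $\alpha$ good if
\begin{equation}
0<\frac{p/q-\alpha}{\tau}<\frac{\kappa}{100\,q^2}.
\label{good}
\end{equation}
We show that there is $c_1>0$ such that every good convergent with large $q$ gives
\begin{equation}
R(n)\ge\frac{c}{q\,n^2}\qquad\text{for }q^{10}\le n\le e^{c_1q/3},
\label{res}
\end{equation}
with $c$ independent of $q$.

Let $J_q$ solve $TH_1'(J_q)=2\pi p/q$. By (\ref{D}) and (\ref{good}),
\[
cq^{-3}\le J_q\le0.07\,\kappa q^{-2}.
\]
At levels $J=J_q(1+o(1))$, the turning set therefore satisfies
\begin{equation}
\{|\theta|\le cq^{-3/2}\}\subset\mathcal H\subset\{|\theta|\le1/(2q)\}.
\label{window}
\end{equation}

The resonance is exponentially weak; compare Ref.~\cite{Mac}. To see this we use the iterated averaging of Refs.~\cite{NP}. Work in the complex disk $|J-J_q|<r=q^{-3}$, with the norm
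\[
\|P\|=\sum_k\sup_J|P_k(J)|\,e^{|k|s'},
\]
where $P_k$ are the Fourier coefficients in $(\theta,\phi)$ and $s'$ is the current strip width. After decreasing $s_0$, the remainder $P$ in (\ref{birk}) has norm $O(q^{-10})$ at $s'=s_0$. If $k\ne0$ and $|k_1|<q$, then $k_1p/q+k_2$ is a nonzero multiple of $1/q$. Hence in the disk
\begin{equation}
|k_1H_1'(J)+k_2\omega|\ge\omega/q-O(qr)\ge\omega/(2q).
\label{divisor}
\end{equation}

Perform $m=\lfloor s_0q/8\rfloor$ steps, each reducing the strip by $s_0/2m$ and the radius by $r/2m$. In each step, add the mean of $P$ to the integrable part. Remove the other harmonics with $|k_1|<q$ by the time-one flow of a generating function, whose norm is $O(q\|P\|)$ by (\ref{divisor}). The new remainder has two parts.
\begin{itemize}
\item The harmonics with $|k_1|\ge q$ remain. On the narrower strip their norm is smaller by a factor $e^{-qs_0/2m}\le e^{-4}$.
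\item The Lie series produces new terms. By Cauchy's estimates a Poisson bracket costs a factor $O(q^2/r)=O(q^5)$, so these terms have norm $O(q^6\|P\|^2)=O(q^{-4}\|P\|)$.
\end{itemize}
Each step thus reduces $\|P\|$ at least by a factor $e$. The added means total $O(q^{-10})$ and change the frequency by $O(q^{-6})$, so (\ref{divisor}) persists.

The final coordinates satisfy $\tilde\theta=\theta+O(q^{-5})$ and $\tilde J=J+O(q^{-8})$. For real $|\tilde J-J_q|\le r/4$ and some $c_1>0$,
\begin{equation}
f(\tilde\theta,\tilde J)=\bigl(\tilde\theta+2\pi p/q+\rho(\tilde J),\ \tilde J\bigr)+O(e^{-c_1q}).
\label{nf}
\end{equation}
Here $\rho'=\tau(1+o(1))$, and $\rho$ vanishes at a point $J_q+O(q^{-7})$. After $k$ forward or backward iterations the accumulated error is $O(k^2e^{-c_1q})$. For $k\le15n$ and $n$ as in (\ref{res}), it is exponentially small in $q$.

Consider the set
\[
\mathcal B=\Bigl\{\frac1{2qn}\le\rho(\tilde J)\le\frac1{qn},\quad
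\operatorname{dist}\Bigl(\tilde\theta,\frac{2\pi}q\mathbb Z\Bigr)\ge\frac2q\Bigr\}.
\]
Its area is at least $c/(qn)$, and (\ref{window}) applies along its orbits for $15n$ steps. After $k$ backward steps the angle is
\[
\theta=\tilde\theta-2\pi kp/q-k\rho+O(q^{-5}).
\]
For $k\le n$ this is at distance at least $(1-o(1))/q$ from $2\pi\mathbb Z$, so the orbit avoids $\mathcal H$.

On the other hand, choose $0\le k_0<q$ with $\tilde\theta-2\pi k_0p/q\in[2/q,2\pi/q]$ modulo $2\pi$. Along the times $k=k_0,k_0+q,k_0+2q,\dots$ the angle decreases in steps $q\rho\le1/n\le q^{-10}$. It passes zero no later than $k=4\pi n+q\le15n$. By (\ref{window}), the orbit then lies in $\mathcal H$.

Every point of $\mathcal B$ thus has a first backward entry into $\mathcal H$ at a time $k$ with $n<k\le15n$. The points with a given entry time $k$ form the image under $f^k$ of the set defining $R(k)$, and their area is $R(k)\le R(n)$. Hence $\operatorname{area}\mathcal B\le14nR(n)$, which proves (\ref{res}).

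It remains to count the good convergents. We have $|p_j/q_j-\alpha|<1/(a_{j+1}q_j^2)$, and the sign of $p_j/q_j-\alpha$ alternates with $j$. So $p_j/q_j$ is good if $j$ has the appropriate parity and $a_{j+1}>100/(\kappa|\tau|)$. The square of the Gauss map is ergodic. Hence for almost every $\alpha$ such indices have positive density, for both parities and every threshold at once. By L\'evy's theorem, $j^{-1}\ln q_j$ has a positive limit almost everywhere. Consecutive good denominators $q<\hat q$ therefore satisfy $\ln\hat q/\ln q\to1$. The map (\ref{a}) preserves null sets, so this holds for almost every $\omega$.

Given a large $n$, take the smallest good denominator $q\ge3c_1^{-1}\ln n$. Then $q\le(\ln n)^{1+\delta/2}$, and $n$ lies in the range of (\ref{res}). Thus
\[
R(n)\ge c\,n^{-2}(\ln n)^{-1-\delta/2},
\]
and (\ref{sandwich}) gives the first inequality in (\ref{heavy}).

For the second moment, sum (\ref{res}) over $e^{c_1q/6}\le n\le e^{c_1q/3}$:
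\begin{equation}
\sum_n nR(n)\ge\frac cq\sum_n\frac1n\ge\frac{c\,c_1}{7}.
\label{moment}
\end{equation}
The right-hand side does not depend on $q$. Infinitely many good convergents give disjoint ranges of $n$, so $\sum_n nR(n)=\infty$. By (\ref{sandwich}), $\int_0^\infty tF\,dt=\infty$.

The frequencies in $[\Lambda,2\Lambda]$ for which (\ref{heavy}) fails therefore have measure $O(\Lambda^{1-N})$. Since $N$ is arbitrary, statement 3 follows.

\section{\label{SecConc}Conclusion}

We have derived power-law tails of flights from the advection equations of the meandering jet, in both zonal directions. Durations and lengths of flights in one direction always share their exponent. Under a weak and rapid modulation, the long flights are governed by a KAM curve that touches the turning set.

For most frequencies the cumulative tail follows $t^{-3}$, within factors polynomial in $\omega$, over an exponentially long range of times. When the partial quotients of the rotation number are suitably bounded, this law is asymptotic and the PDF exponent is 4. For quadratic rotation numbers the tail is then a log-periodic staircase. For all frequencies outside a set of finite measure, ballistic resonances near the curve eventually make the tail heavier, and the variance is infinite. The exponent, if it exists, then lies between 2 and 3. An exponent fitted over a very long range can thus differ from the asymptotic one.

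These results have definite limits. By (\ref{gap}), the long flights lie at a fixed distance from the averaged separatrix, so they do not belong to the main stochastic layer. They end in brief reversals of the zonal velocity, and their infinite variance does not by itself imply superdiffusion. We have no upper bound matching (\ref{heavy}). Finally, apart from the equality $\gamma=\nu$, nothing is proved here about the exponents of chaotic trajectories at the low frequency used in Ref.~\cite{PBUZ}.

\end{document}
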